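\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal G}
\newcommand{\Amp}{\operatorname{Amp}_Z}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title{An Elementary Proof of the Dichotomy for\\ Exact Quantum Circuit Amplitudes}
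\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Meng proved that computing exact amplitudes of circuits over a fixed
finite library of qubit gates is either in $\FP$ or $\#\mathrm P$-hard. The
tractable libraries are those whose gates are all monomial, all preserve product
states, or are all Clifford in one diagonal frame. Their proof rests on the full
classification of complex-valued Boolean Holant problems. We give a short proof
of the same theorem, for arbitrary complex gate entries, in which the only
hardness result assumed is Valiant's theorem on the permanent. We study the
operators obtained by conjugating a Pauli $Z$ by a circuit. If every two of them
commute or have a scalar anticommutator, a calculation on one shared wire places
the library in a tractable class. For the libraries outside these classes,
interpolation produces a tunable interaction that flips two qubits at once, and
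the permanent appears as a coefficient of an amplitude built from it.
\end{abstract}

\section{Introduction}

Some families of quantum circuits can be followed by a classical computer even
though they act on a space of exponential dimension. Clifford circuits are the
best-known example~\cite{Got99}, and nearest-neighbour matchgate circuits are
another~\cite{Val02}. In 2005 Aaronson asked what distinguishes the gate sets
that admit such a simulation from those that do not~\cite{Aar05}. For the task of
sampling, answers were later found within particular families, including
commuting two-qubit Hamiltonians~\cite{BMZ16} and conjugated Clifford
circuits~\cite{BFK18}.

Liu and Meng~\cite{LM26} recently answered the question for exact amplitudes and
all finite libraries of qubit gates. Three kinds of library have polynomial-time
algorithms, and every other library is $\#\mathrm P$-hard. To prove hardness,
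they construct a symmetric maximally entangled pair through a case analysis that
involves the finite rotation groups. The pair lets them contract arbitrary tensor
networks, to which they apply the full dichotomy for complex-valued Boolean
Holant problems~\cite{LMW26}. They then determine which tractable Holant cases
can come from unitary gates, and treat transcendental entries by transfer between
real closed fields. The dichotomy of Guan, Shao, and Tang~\cite{GST26} also
covers the tensor sets that arise, but it too is a long classification. We know
of no proof that avoids a Holant dichotomy, although the statement mentions only
circuits. This suggests the following question.

\begin{center}
\itshape
Can the hardness of a gate library be derived directly from its gates,\\
without classifying tensor networks?
\end{center}

We show that it can. The three tractable classes turn out to be described by a
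single commutation condition, and a failure of that condition yields a reduction
from the permanent. The argument uses linear algebra and polynomial interpolation,
and it treats algebraic and transcendental entries alike.

\subsection{The classification}
\label{sec:classification}

Fix a finite library $\G$ of unitary qubit gates. A circuit $C$ over $\G$ may
place a gate on any ordered tuple of distinct wires, and $U_C$ denotes its
unitary. Given an $n$-wire circuit $C$ and strings $a,b\in\{0,1\}^n$, the problem
$\Amp(\G)$ asks for $\bra aU_C\ket b$. The tractability conditions are as follows.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item \emph{Monomial gates.} Every gate has one nonzero entry in each row and
each column.
\item \emph{Product-preserving gates.} Every gate sends product states to product
states. A $k$-qubit unitary has this property exactly when it is a wire
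permutation followed by $V_1\otimes\dots\otimes V_k$ for one-qubit unitaries
$V_l$~\cite{Joh11}.
\item \emph{A common diagonal Clifford frame.} There is one matrix
$D=\diag(1,z)$ with $|z|=1$ such that
$(D^\dagger)^{\otimes k}UD^{\otimes k}$ is Clifford for every $k$-qubit gate
$U\in\G$. Here a unitary is Clifford if it normalizes the Pauli group, so its
global phase is arbitrary.
\end{enumerate}
We call a gate \emph{entangling} if it does not preserve product states.

We use the output convention of~\cite{LM26}. Let $\alpha$ be the tuple of real
and imaginary parts of the gate entries, and let $I_\alpha$ be the ideal of
rational polynomials that vanish at $\alpha$. The real and imaginary parts of an
amplitude are rational polynomials in $\alpha$. The required output is the pair
of their normal forms modulo $I_\alpha$ in graded lexicographic order.

\begin{theorem}[Exact-amplitude dichotomy {\cite[Theorem~1.1]{LM26}}]
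\label{thm:main}
Let $\G$ be a fixed finite library of unitary qubit gates with arbitrary complex
entries. The problem $\Amp(\G)$ is in $\FP$ when one of
\textup{(i)}--\textup{(iii)} holds. It is $\#\mathrm P$-hard under
polynomial-time Turing reductions when none holds.
\end{theorem}

Since the library is fixed, our algorithms and reductions have finitely many
constants built in. Liu and Meng also explain how to construct theirs from
generators of $I_\alpha$. We do not reprove that additional statement.

\subsection{A structural consequence}

Write $\sigma^{(j)}$ for a one-qubit operator $\sigma$ placed on wire $j$. An
\emph{observable} of $\G$ is an operator $U_C^\dagger Z^{(j)}U_C$, where $C$ is a
circuit over $\G$. Two observables $R,S$ on the same set of wires form a
\emph{wild pair} if
\[
 RS\ne SR\qquad\text{and}\qquad RS+SR\text{ is not a scalar multiple of }I.
\]
For example, with $T=\diag(1,e^{i\pi/4})$, the library $\{H,T,\CNOT\}$ has the
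observables $X\otimes X$ and $2^{-1/2}(X-Y)\otimes I$. They do not commute, and
their anticommutator is $\sqrt2\,I\otimes X$, so they form a wild pair.

\begin{corollary}[One condition for the three classes]
\label{cor:wild}
A library satisfies one of \textup{(i)}--\textup{(iii)} if and only if it has no
wild pair. If it has a wild pair, then it has one whose two circuits contain at
most three gates each.
\end{corollary}

The side of the dichotomy on which a library lies can therefore be decided by
testing finitely many polynomial identities modulo $I_\alpha$.

\subsection{Techniques}

\paragraph{Permanents from a double flip.}
Suppose that we can apply $I+tR$ with a variable $t$, and that $R$ can take two
registers to states orthogonal to their initial states. Apply this operator along
every edge of a bipartite graph, and ask for the amplitude that all registers are
flipped. At the lowest possible order in $t$, only perfect matchings contribute.
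This counting argument is due to Fefferman, Foss-Feig, and
Gorshkov~\cite{FFG17} for $R=X\otimes X$, and Park et al.~\cite{PCAH23} applied
it to further spin Hamiltonians. Our task is to find such an $R$ for every hard
library.

A wild pair gives a positive semidefinite operator with two distinct positive
eigenvalues, by a form of Jordan's analysis of two projections
(see~\cite{Hal69}). Interpolation turns this operator into a one-parameter family.
Fixing most of its indices gives either a double flip at once or almost every
one-qubit state. In the second case, reduced states of an entangling gate supply
two tunable one-qubit operators, and the gate spreads one of them over several
wires. This last step resembles the universality argument of Brylinski and
Brylinski~\cite{BB02}.

The individual gadgets are standard. Interpolation goes back to
Valiant~\cite{Val79b}; see~\cite{CLX11} for its use in Holant problems. Liu and
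Meng use it to obtain adjoints and spectral filters, and they also conjugate a
one-qubit map by a gate~\cite[Appendices~B and~C]{LM26}. Our reduced-state gadget
is the mating construction of~\cite{CFS20}, and pinning a closest pair of strings
is familiar from the Holant literature~\cite{Bac21}.

\paragraph{A common diagonal Clifford frame.}
If there is no wild pair, we compare observables placed so that they share exactly
one wire. Comparing an observable with a copy of itself shows that it is diagonal
in a product basis. This extends the Pauli-expansion argument for commuting
two-qubit Hamiltonians of Cubitt and Montanaro~\cite{CM16}, also used
in~\cite{BMZ16}. Comparing different observables then shows that each is a tensor
product, and an entangling gate forces the Bloch axes of the factors to be
mutually perpendicular. One of these axes is $Z$, which is why the frame is
diagonal.

\paragraph{Arbitrary complex gate entries.}
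A fixed reduction involves only finitely many complex constants. We compute with
quotients of polynomials in those constants, so no passage to algebraic numbers is
needed. On the tractable side, the three simulators and the conversion of their
answers by linear algebra follow~\cite{LM26}. We include the proofs.

\subsection{Organization of the paper}
Section~\ref{sec:hard} derives hardness from a wild pair.
Section~\ref{sec:normal} classifies the libraries without one and proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:wild}.
Appendix~\ref{app:arith} gives the bit bounds for exact arithmetic.

\section{From circuit amplitudes to permanents}
\label{sec:hard}

The only hardness result we assume is that computing the permanent of a
$0$--$1$ matrix is $\#\mathrm P$-hard under polynomial-time Turing
reductions~\cite{Val79a}. This section proves the following theorem.

\begin{theorem}[Hardness from a wild pair]
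\label{thm:hard}
If $\G$ contains a nonmonomial gate and an entangling gate, and has a wild pair,
then $\Amp(\G)$ is $\#\mathrm P$-hard.
\end{theorem}

\subsection{Gates and available maps}

A \emph{reflection} is a traceless Hermitian operator whose square is $I$. The
one-qubit reflections are the real unit combinations of $X,Y,Z$. Any two of them
satisfy $\sigma\tau+\tau\sigma=\Tr(\sigma\tau)I$. They commute only if
$\sigma=\pm\tau$, and otherwise they generate all $2\times2$ matrices as an
algebra. An operator \emph{acts on} a wire unless it is the identity on that wire
tensored with an operator on the others. States need not be normalized, and
$\Tr_{\ne j}$ is the partial trace over all wires except $j$.

\begin{lemma}[Nonmonomial and entangling gates]
\label{lem:gates}
Let $U$ be a unitary qubit gate.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item If $U$ is nonmonomial, then some $U^\dagger Z^{(j)}U$ is not diagonal.
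\item If $U$ is entangling, then it has a wire $j$ such that
$\Tr_{\ne j}(U\ket\phi\bra\phi U^\dagger)$ is invertible for some product state
$\phi$. For this $j$ and any noncommuting one-qubit reflections $\sigma,\tau$, at
least one of $U^\dagger\sigma^{(j)}U$ and $U^\dagger\tau^{(j)}U$ acts on two or
more wires.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $U^\dagger\ket y\bra yU$ is a diagonal rank-one projector for every
string $y$, and $U$ is monomial.

(b) A state whose one-qubit reduced states all have rank one is a product state.
This gives $j$ and $\phi=\phi_1\otimes\dots\otimes\phi_k$, and we take each
$\phi_l$ to be a unit vector. Suppose that both conjugates act on a single wire.
They do not commute, so it is the same wire $l$. Conjugation by $U$ then maps the
matrix algebra of wire $j$ into that of wire $l$, and hence onto it. Thus
$(\ket{\phi_l}\bra{\phi_l})^{(l)}=U^\dagger\pi^{(j)}U$ for a rank-one projector
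$\pi$. It follows that $\pi^{(j)}U\ket\phi=U\ket\phi$, so the reduced state on
wire $j$ is $\pi$, a contradiction.
\end{proof}

We next specify the linear maps that a reduction may use in addition to the
gates. Their numbers of input and output wires may differ.

\begin{definition}[Available maps]
The \emph{available} maps form the smallest class that contains the gates of
$\G$, the wire permutations (including the identity), all complex scalars, and
$\ket0,\ket1,\bra0,\bra1$, and that is closed under composition, tensor products,
and the following \emph{spectral rule}. Let $M=\sum_{\lambda\ne0}\lambda P_\lambda$
be the spectral decomposition of an available normal operator, and let $\chi$ be a
homomorphism to $\C^\times$ from the multiplicative group generated by its nonzero
eigenvalues. Then $\chi(M)=\sum_{\lambda\ne0}\chi(\lambda)P_\lambda$ is available.
\end{definition}

A \emph{network} over a set $\mathcal F$ of maps is an acyclic diagram of boxes
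labelled by $\mathcal F$, in which wires join outputs to inputs and no end is left
open. Its value is a complex number.

\begin{lemma}[Evaluating networks]
\label{lem:eval}
For every finite set $\mathcal F$ of available maps there is a fixed tuple
$\gamma$ of complex numbers such that the value of a network over $\mathcal F$ can
be computed, as a quotient of polynomials in $\gamma$, in polynomial time with an
oracle for $\Amp(\G)$.
\end{lemma}
\begin{proof}
The members of $\mathcal F$ arise from finitely many applications of the closure
rules. Let $\gamma$ consist of $\alpha$, $i$, and all scalars, eigenvalues
$\lambda$, and values $\chi(\lambda)$ that occur in them. We undo the applications
one at a time, starting with the last. Compositions and tensor products are undone
by substitution.

Suppose that $\chi(M)$ occurs $r\ge1$ times. Let $\Lambda$ be the set of products
of $r$ nonzero eigenvalues of $M$, repetitions allowed. If $M$ has $d$ distinct
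eigenvalues, then $|\Lambda|\le(r+1)^d$. For $h\ge1$, let $F(h)$ be the value
obtained by replacing each occurrence with a chain of $h$ copies of $M$. Expanding
in the projectors $P_\lambda$ gives numbers $c_\mu$, independent of $h$, such that
\[
 F(h)=\sum_{\mu\in\Lambda}c_\mu\mu^h,
 \qquad\text{while the desired value is}\qquad
 \sum_{\mu\in\Lambda}c_\mu\chi(\mu).
\]
Use Lagrange's formula to compute the polynomial
$\sum_{h=1}^{|\Lambda|}\ell_hx^h$ that takes the value $\chi(\mu)$ at each
$\mu\in\Lambda$. The desired value is then $\sum_h\ell_hF(h)$.

In the end only gates, permutations, scalars, and basis vectors remain. Every wire
runs from a basis ket, through some gates, to a basis bra. Extending each wire to
the start and the end of the diagram turns the network into a circuit amplitude
times a known product of scalars. There is a fixed number of stages, each with
polynomially many calls of polynomial size. By Appendix~\ref{app:arith}, the oracle
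answers have polynomial size and the arithmetic takes polynomial time.
\end{proof}

We record four constructions of available maps.

\emph{Adjoints.} The spectral rule with $\chi(\lambda)=\overline\lambda$ gives the
adjoint of any available normal operator, in particular of each gate and each
$\chi(M)$. By induction on the rules, every available map has an available adjoint.

\emph{Pinning.} Composing with basis kets and bras fixes any chosen input and
output bits of a map.

\emph{Reduced states.} If $\ket\Psi$ is available, so is
$\Tr_{\ne j}\ket\Psi\bra\Psi$. Join the wires of $\ket\Psi$ other than $j$ to the
corresponding wires of $\bra\Psi$, and leave the two remaining ends open.

\emph{Families.} Let $M$ be available and positive semidefinite, with two distinct
positive eigenvalues $\lambda_1,\lambda_2$. The group generated by all its
positive eigenvalues is finitely generated and torsion-free, hence isomorphic to
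some $\Z^r$. One of the coordinates gives a homomorphism $e$ to $\Z$ with
$e(\lambda_1)\ne e(\lambda_2)$. The spectral rule shows that
\begin{equation}
 M(t)=\sum_{\lambda>0}t^{e(\lambda)}P_\lambda
 \quad\text{is available for every }t\in\C^\times.
 \label{eq:family}
\end{equation}

\subsection{Extracting the permanent}

Call a reflection $R$ \emph{tunable} if $I+tR$ is available for every complex
$t\ne\pm1$. If $\sigma$ is a tunable one-qubit reflection and $U\in\G$, then
$U^\dagger\sigma^{(j)}U$ is tunable. Moreover,
\begin{equation}
 \text{if $aI+b\sigma$ is available and positive definite, with $b\ne0$, then
 $\sigma$ is tunable.}
 \label{eq:tunable}
\end{equation}
Indeed, the ratio of the two eigenvalues in~\eqref{eq:family} takes every nonzero
value, and all scalars are available.

\begin{definition}[Double flip]
A \emph{double flip} consists of a tunable reflection $R$ on $k$ wires and two
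tensor products $\phi=\bigotimes_l\phi_l$ and $\psi=\bigotimes_l\psi_l$ of
available one-qubit states, such that $\bra\psi R\ket\phi\ne0$ and
$\langle\psi_l|\phi_l\rangle=0$ for at least two indices $l$.
\end{definition}

\begin{lemma}[Permanent reduction]
\label{lem:permanent}
If $\G$ has a double flip, then $\Amp(\G)$ is $\#\mathrm P$-hard.
\end{lemma}
\begin{proof}
Reorder the wires so that $l=1$ is one of the two indices. Then
$\phi=\phi_1\otimes\phi'$ and $\psi=\psi_1\otimes\psi'$, where
$\langle\psi_1|\phi_1\rangle=\langle\psi'|\phi'\rangle=0$. Put
$c=\bra\psi R\ket\phi$.

Given $A\in\{0,1\}^{n\times n}$, let $E=\{(u,v):A_{uv}=1\}$. Give each row a
register of one wire and each column a register of $k-1$ wires. Let $R_{uv}$ be
$R$ applied to the registers of row $u$ and column $v$. With the factors in any
fixed order, set
\[
 F(t)=\bigl(\bra{\psi_1}^{\otimes n}\otimes\bra{\psi'}^{\otimes n}\bigr)
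 \prod_{(u,v)\in E}(I+tR_{uv})\;
 \bigl(\ket{\phi_1}^{\otimes n}\otimes\ket{\phi'}^{\otimes n}\bigr).
\]
Expand the product as a sum over subsets of $E$. A subset that misses a row or a
column contributes zero, by orthogonality on the untouched register. A subset of
size $n$ that misses none is a perfect matching. Its operators use disjoint
registers, so it contributes $t^nc^n$. Hence the coefficient of $t^n$ in $F$ is
$c^n\per A$.

Since $R^2=I$, we have
\[
 \Bigl(I+\frac R2\Bigr)^h=\frac{3^h+1}{2^{h+1}}\,(I+t_hR),
 \qquad t_h=\frac{3^h-1}{3^h+1}.
\]
For $1\le h\le|E|+1$, the number $F(t_h)$ is therefore a known rational multiple
of the value of a polynomial-size network over the fixed set consisting of
$I+R/2$, the $\ket{\phi_l}$, and the $\bra{\psi_l}$. Lemma~\ref{lem:eval} computes
these values, and we add $c$ to its tuple $\gamma$. The $t_h$ are distinct and
$\deg F\le|E|$, so interpolation gives the coefficient of $t^n$. Dividing by $c^n$
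gives the integer $\per A$, which is read off as in Appendix~\ref{app:arith}.
\end{proof}

\subsection{Constructing a double flip}

We pass from a wild pair to a double flip in three steps.

\begin{lemma}[Two positive eigenvalues]
\label{lem:two}
If $\G$ has a wild pair, then some available positive semidefinite operator has
two distinct positive eigenvalues.
\end{lemma}
\begin{proof}
Let $R,S$ be the pair and put $B=(RS+SR)/2$. This Hermitian operator commutes with
$R$ and $S$. The unitary $RS$ differs from its adjoint $SR$, so it has a nonreal
eigenvalue. The real part $c\in(-1,1)$ of that eigenvalue is an eigenvalue of $B$.
On the $c$-eigenspace of $B$, both $1$ and $-1$ are eigenvalues of $R$. Otherwise
$B=\pm S$ there, which would force $c=\pm1$.

Since $B$ is not scalar, it has another eigenvalue $c'$. Choose an eigenvalue
$\epsilon\in\{\pm1\}$ of $R$ on the $c'$-eigenspace, and choose
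$\eta\in\{\pm1\}$ with $1+\eta c'>0$. The projectors
$P=(I+\epsilon R)/2$ and $Q=(I+\epsilon\eta S)/2$ are available, since each has
the form $U_C^\dagger(\ket b\bra b)^{(j)}U_C$. From $PBP=\epsilon PSP$ we get
\[
 PQP=\tfrac12P(I+\eta B).
\]
This available positive semidefinite operator has the distinct positive
eigenvalues $(1+\eta c)/2$ and $(1+\eta c')/2$.
\end{proof}

\begin{lemma}[One-qubit states]
\label{lem:states}
Suppose that $\G$ contains a nonmonomial gate, and that some available positive
semidefinite operator has two distinct positive eigenvalues. Then $\G$ has a
double flip, or all but finitely many one-qubit rays are available.
\end{lemma}
\begin{proof}
Write $\neg x$ for the bitwise complement of a string $x$. The entries of the
family $M(t)$ in~\eqref{eq:family} are Laurent polynomials in $t$. They are not
all constant multiples of one Laurent polynomial, because the eigenvalue ratio
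$t^{e(\lambda_1)-e(\lambda_2)}$ is not constant. Regard the row and column indices
of an entry together as one bit string. Among the pairs of nonzero,
nonproportional entries, choose a pair $f,g$ whose strings have the least Hamming
distance, and pin all bits on which these strings agree. Any other remaining entry
is closer to both, so it would be proportional to both if it were nonzero. The
result is therefore
\[
 N(t)=f(t)\ket x\bra y+g(t)\ket{\neg x}\bra{\neg y}.
\]
Replacing $N(t)$ by $N(\overline t)^\dagger$ if necessary, we may assume that $x$
is nonempty.

A nonmonomial gate $U\in\G$ has a column with at least two nonzero entries.
Choosing a closest pair of them and pinning in the same way gives an available
state $a\ket w+b\ket{\neg w}$ with $ab\ne0$ and $w$ nonempty. Feed each input of
$N(t)$ with the first wire of a fresh copy of this state. After absorbing nonzero
constants into $f$ and $g$, we obtain available states
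\begin{equation}
 f(t)\ket v+g(t)\ket{\neg v},\qquad t\in\C^\times,
 \label{eq:twoterm}
\end{equation}
where $v$ is nonempty. The rational function $g/f$ is not constant, so it takes
all but finitely many complex values at points with $t\ne0$ and $f(t)\ne0$. If $v$
has length one, we are done.

Otherwise choose $t$ with $0<|f(t)|<|g(t)|$. The reduced state
of~\eqref{eq:twoterm} on one wire is diagonal, with entries $|f(t)|^2$ and
$|g(t)|^2$. By~\eqref{eq:tunable}, $Z$ is tunable. Lemma~\ref{lem:gates}(a) now
gives a tunable reflection $R=U^\dagger Z^{(j)}U$ and distinct strings $p,q$ with
$R_{qp}\ne0$. If $p$ and $q$ differ in at least two bits, then $R,\ket p,\ket q$
form a double flip. If they differ only in bit $l$, pin the other bits of
$(I+tR)\ket p$ to their values in $p$. This leaves
\[
 (1+tR_{pp})\ket{p_l}+tR_{qp}\ket{q_l},\qquad t\ne\pm1,
\]
and these states cover all but finitely many rays.
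\end{proof}

\begin{lemma}[Using an entangling gate]
\label{lem:entangle}
If $\G$ contains an entangling gate and all but finitely many one-qubit rays are
available, then $\G$ has a double flip.
\end{lemma}
\begin{proof}
Take an entangling $k$-qubit gate $U$ and the wire $j$ of
Lemma~\ref{lem:gates}(b). For $\phi=\phi_1\otimes\dots\otimes\phi_k$, put
$\rho(\phi)=\Tr_{\ne j}(U\ket\phi\bra\phi U^\dagger)$. Its determinant is a nonzero
polynomial in the real coordinates of the $\phi_l$. For a dense set of tuples
$(\phi_l)$, the matrix $\rho(\phi)$ is therefore both positive definite and
available. By continuity, the linear span of these matrices contains every
$\rho(\phi)$. The operators $\ket\phi\bra\phi$ with $\phi$ a product state span all
operators on $k$ wires, so this span contains all $2\times2$ matrices. In
particular, two of the available positive definite matrices $\rho(\phi)$ do not
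commute. By~\eqref{eq:tunable}, there are two noncommuting tunable one-qubit
reflections.

By Lemma~\ref{lem:gates}(b), one of them has a conjugate
$R=U^\dagger\sigma^{(j)}U$ that acts on two or more wires. This $R$ is a tunable
reflection. Its Pauli expansion contains a string $\Pi$ with at least two
nonidentity factors. Otherwise $R=\sum_lh_l^{(l)}$ for traceless Hermitian
matrices $h_l$, at least two of them nonzero, and
\[
 R^2=(\text{scalar})+2\sum_{l<l'}h_l^{(l)}h_{l'}^{(l')}
\]
would not be scalar.

Each of $X,Y,Z$ can be written as $\ket u\bra v+\ket v\bra u$ with $u,v$
orthonormal, while $I=\ket0\bra0+\ket1\bra1$. Expanding the factors of $\Pi$ in
$\Tr(R\Pi)\ne0$ gives product states $\phi,\psi$ with $\bra\psi R\ket\phi\ne0$
whose factors are orthogonal on at least two wires. Rotate each pair
$\phi_l,\psi_l$ by a one-qubit unitary close to the identity, chosen so that both
vectors avoid the finitely many unavailable rays. This preserves the orthogonality
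relations and keeps the matrix element nonzero, so it gives a double flip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Lemmas~\ref{lem:two}--\ref{lem:entangle} give a double flip, and
Lemma~\ref{lem:permanent} gives hardness.
\end{proof}

\section{Classification of the gate libraries}
\label{sec:normal}

We now treat the libraries that have no wild pair.

\begin{theorem}[Normal form]
\label{thm:normal}
If $\G$ contains a nonmonomial gate and an entangling gate, and has no wild pair,
then $\G$ has a common diagonal Clifford frame.
\end{theorem}

We assume these hypotheses in the next two subsections. Observables are
reflections, and they remain observables when we relabel wires, add idle wires, or
replace $R$ by $U^\dagger RU$ for a placed gate $U$. In particular, any two
observables can be placed so that a chosen wire of the first is identified with a
chosen wire of the second and all their other wires are disjoint. We call this
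\emph{joining} them at those wires.

\subsection{The local form of an observable}

\begin{lemma}[One axis per wire]
\label{lem:axis}
If an observable $R$ acts on a wire, then, with that wire written first,
$R=I\otimes K+\sigma\otimes L$ for a one-qubit reflection $\sigma$ and Hermitian
operators $K$ and $L\ne0$.
\end{lemma}
\begin{proof}
Write $R=\sum_{a=0}^3\sigma_a\otimes R_a$, where
$(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(I,X,Y,Z)$ and the $R_a$ are Hermitian. It
suffices to show that $R_1,R_2,R_3$ are real multiples of one Hermitian operator.
Join $R$ to a copy $R'$ of itself at this wire. Then
\[
 RR'-R'R=\sum_{1\le a<b\le3}(\sigma_a\sigma_b-\sigma_b\sigma_a)
 \otimes(R_a\otimes R_b-R_b\otimes R_a).
\]
The three Pauli commutators are linearly independent. If $R$ and $R'$ commute, we
thus have $R_a\otimes R_b=R_b\otimes R_a$ for $1\le a<b\le3$, which gives the
claim.

Otherwise $RR'+R'R$ is scalar. Tracing out the shared wire shows that
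$\sum_{a=0}^3R_a\otimes R_a$ is scalar. Let $R_a^\circ$ be the traceless part of
$R_a$. Projecting both tensor factors onto the traceless operators gives
$\sum_aR_a^\circ\otimes R_a^\circ=0$. Multiplying the two factors and taking the
trace gives $\sum_a\Tr\bigl((R_a^\circ)^2\bigr)=0$. So every $R_a$ is scalar, and
the claim holds again.
\end{proof}

The reflection $\sigma$ is determined up to sign, and we call $\pm\sigma$ the
\emph{axis} of $R$ at that wire. An \emph{axis of $\G$} is the axis of some
observable at some wire. The empty circuit shows that $Z$ is an axis. By
Lemma~\ref{lem:gates}(a), some observable $U^\dagger Z^{(j)}U$ fails to commute
with some $Z^{(l)}$, so there is also an axis other than $\pm Z$.

\begin{lemma}[Product form]
\label{lem:product}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item Every observable is, up to sign, a tensor product of axes and identities.
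\item If an observable acts on two or more wires and has axis $\sigma$ at one of
them, then $\sigma$ anticommutes with every axis $\tau\ne\pm\sigma$ of $\G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R=I\otimes K+\sigma\otimes L$ be as in Lemma~\ref{lem:axis}. Let
$\tau\ne\pm\sigma$ be any other axis; we have just seen that one exists. Take an
observable $S=I\otimes K'+\tau\otimes L'$ with $L'\ne0$, and join $R$ and $S$ at
the displayed wires. Their commutator is
$(\sigma\tau-\tau\sigma)\otimes L\otimes L'\ne0$. Hence, with
$c=\Tr(\sigma\tau)/2$, the operator
\[
 \tfrac12(RS+SR)=I\otimes(K\otimes K'+c\,L\otimes L')
 +\sigma\otimes L\otimes K'+\tau\otimes K\otimes L'
\]
is scalar. Since $I,\sigma,\tau$ are linearly independent, we get $K=K'=0$, and
$c\,L\otimes L'$ is scalar.

Thus $R$ splits off its axis as a tensor factor at every wire on which it acts.
Together with $R^2=I$, this proves (a). If $R$ acts on a second wire, then $L$ is
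not scalar, so $c=0$. This proves (b).
\end{proof}

\subsection{A common Clifford frame}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
We first show that any two axes commute or anticommute. Suppose that $\sigma$ and
$\tau$ do neither. By Lemma~\ref{lem:product}(b), the observables in which they
occur act on one wire each. After adjusting signs, $\sigma^{(j)}$ and $\tau^{(j)}$
are therefore observables for every wire $j$. Take an entangling gate $U$ and the
wire $j$ of Lemma~\ref{lem:gates}(b). The observables $U^\dagger\sigma^{(j)}U$ and
$U^\dagger\tau^{(j)}U$ again neither commute nor anticommute. Both are tensor
products by Lemma~\ref{lem:product}(a), so on some wire their factors are axes
that neither commute nor anticommute. By Lemma~\ref{lem:product}(b), both
observables act on that wire alone. This contradicts Lemma~\ref{lem:gates}(b).

Choose an axis other than $\pm Z$. It anticommutes with $Z$, so it equals
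\[
 \cos\theta\,X+\sin\theta\,Y=DXD^\dagger,\qquad D=\diag(1,e^{i\theta}),
\]
for some real $\theta$. Replace each $k$-qubit gate $U$ by
$(D^\dagger)^{\otimes k}UD^{\otimes k}$. Since $D$ commutes with $Z$, this
conjugates all observables by $D$ on every wire. Now $X$ and $Z$ are axes, and any
further axis anticommutes with both, so it is $\pm Y$. By
Lemma~\ref{lem:product}(a), every observable is a signed Pauli string.

Let $U$ be one of the new gates and $j$ one of its wires. The observable
$U^\dagger Z^{(j)}U$ is a signed Pauli string. There is also an observable
$X\otimes L$, where $L$ is a signed Pauli string or a sign. Place its first factor
on wire $j$ and its other wires outside the gate. Conjugating by $U$ gives the
observable $(U^\dagger X^{(j)}U)\otimes L$, so $U^\dagger X^{(j)}U$ is a signed
Pauli string too. Hence $U$ normalizes the Pauli group.
\end{proof}

\subsection{Exact outputs and the proof of the dichotomy}

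\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\G$ satisfies none of \textup{(i)}--\textup{(iii)}, then it contains a
nonmonomial gate and an entangling gate. It has a wild pair by
Theorem~\ref{thm:normal}, so $\Amp(\G)$ is $\#\mathrm P$-hard by
Theorem~\ref{thm:hard}.

For the tractable cases, consider a circuit with $n$ wires and $m$ gates. By
Lemma~\ref{lem:output}, it suffices to compute the amplitude in polynomial time as
a polynomial in any fixed tuple of complex constants.

In case (i), follow the single trajectory of the basis state $\ket b$. The
amplitude is zero if it does not end at $a$, and is otherwise a product of $m$
gate entries. In case (ii), follow each qubit through the wire permutations. The
amplitude is a product of $n$ numbers, each an entry of a product of the fixed
matrices $V_l$, with $O(m)$ matrix factors in all. Multiplying out gives a
polynomial in their entries with degree and coefficient bit length $O(m+1)$.

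In case (iii), write $(D^\dagger)^{\otimes k}UD^{\otimes k}=\omega_UW_U$, where
$\omega_U$ is a phase and $W_U$ is a fixed circuit over $H$, $\diag(1,i)$, and
$\CNOT$. This is possible because these gates generate the Clifford group up to
phases~\cite{Got99}. Let $C'$ be the circuit obtained by replacing each $U$ with
$W_U$, and let $m_U$ count the occurrences of $U$. The inner copies of $D$ cancel,
so
\[
 \bra aU_C\ket b=z^{|a|}\,\overline z^{\,|b|}
 \Bigl(\prod_{U\in\G}\omega_U^{m_U}\Bigr)\bra aU_{C'}\ket b,
\]
where $|a|$ is the Hamming weight. The last factor is $0$ or
$2^{-p/2}e^{i\pi q/4}$ for integers $0\le p\le n$ and $0\le q<8$, and it is
computable in polynomial time, including its phase~\cite[Section~4.1]{BBC19}. This
expresses the amplitude in the constants $z$, $\overline z$, $\omega_U$,
$2^{-1/2}$, and $e^{i\pi/4}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wild}]
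In case (i) all observables are diagonal. In case (ii) each is a reflection on one
wire. In case (iii) they are signed Pauli strings in the common frame. None of
these cases allows a wild pair, and Theorem~\ref{thm:normal} gives the converse.

For the bound, let $\mathcal R_d$ be the set of observables whose circuits have at
most $d$ gates. We check that the proof of Theorem~\ref{thm:normal} needs only the
absence of wild pairs in $\mathcal R_3$. Lemmas~\ref{lem:axis}
and~\ref{lem:product} then hold for $\mathcal R_3$ and its axes, because
$\mathcal R_1$ already supplies two noncommuting axes. The first paragraph of the
proof adds one gate, so it applies to the axes of $\mathcal R_2$. Choosing the
observable $X\otimes L$ from $\mathcal R_1$, the remaining two paragraphs involve
only $\mathcal R_2$.
\end{proof}

\section*{AI methodology statement}
The arguments and text of this paper were produced by Claude, an AI model made by
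Anthropic. The proofs have not been formally verified.

\appendix
\section{Arithmetic with fixed complex constants}
\label{app:arith}

Fix $\gamma\in\C^r$, and let $I_\gamma\subseteq\Q[x_1,\dots,x_r]$ be the ideal of
polynomials vanishing at $\gamma$. It has a finite monic Gr\"obner basis in graded
lexicographic order, which we build into the algorithm. The remainder
$\NF_\gamma(p)$ on division by this basis is $\Q$-linear in $p$, has degree at most
$\deg p$, and is zero exactly when $p(\gamma)=0$~\cite[Chapter~2]{CLO15}. The
\emph{size} of a polynomial is its degree plus the largest bit length of a
coefficient. Since $r$ is fixed, the number of terms is polynomial in the size.

\begin{lemma}[Normal forms]
\label{lem:nf}
The map $\NF_\gamma$ is computable in time polynomial in the size of its argument.
\end{lemma}
\begin{proof}
For an argument of degree $d$, division treats each of the at most $(d+1)^r$
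monomials of degree at most $d$ at most once, in decreasing order. A step either
keeps the current term or cancels it with a multiple of a basis element. It
multiplies a common denominator, and the sum of the absolute values of the
coefficients, by at most a constant. All intermediate coefficients therefore have
polynomial bit length.
\end{proof}

In Section~\ref{sec:hard}, numbers are stored as quotients $p(\gamma)/q(\gamma)$ of
integer polynomials with $q(\gamma)\ne0$, and common factors are not cancelled.
Under multiplication, degrees add and the sum of the absolute values of the
coefficients is submultiplicative. A sum or product of polynomially many quotients
can thus be formed in polynomial time. The same holds with one extra
indeterminate, which covers Lagrange's formula. Lemma~\ref{lem:nf} decides whether
two quotients are equal, as needed to list the set $\Lambda$ in
Lemma~\ref{lem:eval} without repetition. If a quotient is known to equal an
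integer $N$, then $\NF_\gamma(p)=N\,\NF_\gamma(q)$ with $\NF_\gamma(q)\ne0$, and
one coefficient reveals $N$.

\begin{lemma}[The prescribed output]
\label{lem:output}
The output of $\Amp(\G)$ on a circuit with $m$ gates has degree at most $m$ and
size polynomial in $m$. For any fixed tuple $\gamma$, it can be computed in
polynomial time from the circuit and a polynomial $h$ such that $h(\gamma)$ is the
amplitude.
\end{lemma}
\begin{proof}
The amplitude is a sum of $2^{O(m)}$ products of $m$ gate entries. Its real and
imaginary parts are therefore integer polynomials in $\alpha$ of degree at most
$m$ with coefficients bounded by $2^{O(m)}$. Lemma~\ref{lem:nf}, applied to
$\alpha$, proves the first assertion.

For the second, enlarge $\gamma$ so that it contains $\alpha$ and $i$, and let $y$
be the variable for $i$. Let $\mu$ range over the monomials of degree at most $m$
in the variables for $\alpha$ that are in normal form modulo $I_\alpha$. The real
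numbers $\mu(\alpha)$ are linearly independent over $\Q$, and hence so are the
numbers $\mu(\alpha)$ and $i\mu(\alpha)$ taken together. Consequently the linear
system
\[
 \sum_\mu\bigl(p_\mu\NF_\gamma(\mu)+q_\mu\NF_\gamma(y\mu)\bigr)=\NF_\gamma(h)
\]
has at most one rational solution. By the first assertion, the coefficients of the
required output are a solution. The system has polynomial size and can be written
down by Lemma~\ref{lem:nf}, so Gaussian elimination solves it in polynomial time.
\end{proof}

\end{document}
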